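\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\treefac}{\textsc{Tree Factory}\xspace}
\newcommand{\cyclewalk}{\textsc{Cycle Walk}\xspace}

\title{Exact and Efficient Bernoulli Factories\\ for Matchings and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Bernoulli factory for matchings} receives one coin for each entry of an unknown doubly stochastic matrix $x$. It must output a perfect matching that contains each edge $e$ with probability exactly $x_e$. Factories are known for matchings and, more generally, for network flows, but the known constructions use exponentially many coin flips or come without a bound.

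We give a factory for every flow polytope that runs in expected polynomial time. The bound holds uniformly over the polytope, including its boundary, and amounts to $O(k^4\log k)$ flips for $k\times k$ matrices. Using the \emph{Markov chain tree theorem}, we turn the sums over branchings behind the earlier factories into a random walk that the coins can drive. Each step of this walk multiplies the error of every marginal by the same known number, which lets us cancel the remaining error exactly. We also show that a bound on the expectation is the most one can ask for: no factory for matchings has a uniformly bounded moment of any order above one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Randomized allocation procedures often work in two stages. The first computes a fractional assignment $x$ of agents to objects, and the second draws an actual assignment whose expectation is $x$. If $x$ is given explicitly, the second stage is a matter of Birkhoff decomposition or dependent rounding \citep{GKPS06}. Sometimes, however, $x$ is the expected outcome of a randomized black box and can only be sampled. Estimating $x$ then distorts the marginals, and an arbitrarily small distortion can destroy an exact guarantee such as incentive compatibility \citep{DHKN21}.

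For this situation, \citet{NPS23} introduced \emph{combinatorial Bernoulli factories}. A factory knows a polytope $\Poly\subseteq[0,1]^E$, but not the point $x\in\Poly$. It may flip, as often as it likes, a coin that shows $1$ with probability $x_e$, for any $e\in E$. Three properties are of interest:
\begin{enumerate}[label=(\roman*)]
\item \emph{Feasibility}: The output is always a vertex of $\Poly$, for example a perfect matching.
\item \emph{Exactness}: The expectation of the output equals $x$.
\item \emph{Efficiency}: The expected running time is bounded by one polynomial for all $x\in\Poly$.
\end{enumerate}
Any two of them can be achieved for matchings. Flipping each coin once is exact and efficient. Estimating $x$ and rounding the estimate is feasible and efficient. The factory of \citet{NPS23} is feasible and exact, but it restarts unless $2k-1$ randomly chosen coins all show $1$. On the $k\times k$ matrix with all entries $1/k$, it therefore needs $k^{2k-1}$ rounds in expectation. To the best of our knowledge, it has remained open whether all three properties can hold together.

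Figure~\ref{fig:example} shows one source of difficulty. Entries of $x$ may be arbitrarily small, and they cannot be ignored. Once a factory has seen a rare edge, it may have to wait for a second rare edge before it can safely output a matching that uses the first. It can afford to do so only if it rarely starts waiting, and it has to get this balance right without knowing which edges are rare.

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,thick,inner sep=2pt},>=stealth,thick]
\node (1) at (0,0) {$1$};
\node (4) at (5,0) {$4$};
\node (2) at (2.5,1.2) {$2$};
\node (3) at (2.5,0.4) {$3$};
\node (5) at (2.5,-0.4) {$5$};
\node (6) at (2.5,-1.2) {$6$};
\draw[->] (1)--(2); \draw[->] (1)--(3); \draw[->] (2)--(4); \draw[->] (3)--(4);
\draw[->] (4)--(5); \draw[->] (4)--(6); \draw[->] (5)--(1); \draw[->] (6)--(1);
\end{tikzpicture}
\caption{A doubly stochastic matrix close to the identity. An arc $(i,j)$ stands for the entry $x_{ij}=\eps/2$, and all remaining mass lies on the diagonal. Every matching in the support other than the identity makes two choices: $2$ or $3$, and $5$ or $6$.}
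\label{fig:example}
\end{figure}

\paragraph{Our Contribution}
We show that the three properties are compatible, for matchings and for all flow polytopes.
\begin{itemize}
\item We introduce the \cyclewalk, a Markov chain on integral flows that can be run with coin flips alone (Section~\ref{sec:model}). A step takes at most $n$ flips in expectation, where $n$ is the number of nodes. It multiplies the expected deviation from $x$ by a factor that depends only on the graph.
\item Our main result, Theorem~\ref{thm:main}, turns this chain into a feasible, exact and efficient factory. It uses $O(k^4\log k)$ flips for perfect matchings. It also covers bipartite $b$-matchings, paths in acyclic digraphs and circulations. Appendix~\ref{app:further} extends it to all $\{0,\pm1\}$-systems with at most two nonzero entries per column.
\item We show that the \cyclewalk converges to the output distribution of the exponential-time flow factory of \citet{NPS24} (Section~\ref{sec:equivalence}).
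\item We prove that the number of flips of any efficient factory for matchings has a heavy tail (Section~\ref{sec:tails}). The order of the tail of our factory is optimal.
\end{itemize}
A star ($\bigstar$) marks a statement whose proof is deferred to the appendix.

\paragraph{Related Work}
\emph{Bernoulli factories.} \citet{KO94} characterized the functions of one coin that can be simulated exactly, and \citet{NP05} studied how fast this can be done. \citet{DHKN21} brought factories to mechanism design. \citet{NPS23} proved that a polytope admits a factory if and only if it is the intersection of the cube with an affine subspace. They gave an explicit factory for matchings, which \citet{NPS24} generalized to flows. Both are rejection samplers based on counting branchings, and they are the closest predecessors of this paper. \citet{PS23} extended combinatorial factories to the boundary of the cube, without a polynomial bound on the number of flips.

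\emph{Branchings and random walks.} Our starting point is an idea of \citet{US23} from liquid democracy. They use the Markov chain tree theorem \citep{LR86} to identify a rule defined by counting branchings with a rule defined by a random walk, which stays meaningful when the transition probabilities have very different orders of magnitude. We apply this identification to the residual graph of a flow. They know the orders of magnitude and resolve them with Fulkerson's algorithm. We do not know them, so we run the walk itself. We also use the link between loop-erased walks and random branchings \citep{Wil96}. The resulting decomposition of a circulation into cycles is classical \citep{QQ82,Kal06}. \citet{GKK13} use loop-erased alternating walks to find a perfect matching in the support of a doubly stochastic matrix, without control over the marginals.

\emph{Exact sampling.} Correcting an approximate sampler on a very unlikely event is a known technique. Section~\ref{sec:connection} explains why its existing forms do not apply here.

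\section{Preliminaries}\label{sec:prelim}

We recall what we need about branchings and Markov chains. Digraphs may have parallel arcs, but no loops. Cycles are directed and simple. In this section, $H$ is a strongly connected digraph with positive arc weights $y$, and the weight of an arc set $B$ is $y(B)=\prod_{e\in B}y_e$.

\medskip
\textbf{Branchings.} For a nonempty node set $U$, a \emph{$U$-branching} is an acyclic arc set in which every node outside $U$ has exactly one outgoing arc and the nodes in $U$ have none. We write $W(U)$ for the total weight of all $U$-branchings. The \emph{Laplacian} $L$ has the weighted out-degrees on its diagonal, and for $u\ne v$ the entry $L_{uv}$ is minus the total weight of the arcs from $u$ to $v$. Deleting the rows and columns in $U$ gives $L^{(U)}$.

\begin{lemma}[Matrix tree theorem \citep{Tut48}]\label{lem:matrix}
For every nonempty node set $U$, we have $\det L^{(U)}=W(U)$.
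\end{lemma}

The usual statement has $|U|=1$. The general one follows by merging $U$ into a single node.

\medskip
\textbf{Markov chains.} Let $D$ be at least the largest weighted out-degree. The \emph{walk on $H$} leaves its current node along an outgoing arc $e$ with probability $y_e/D$, and stays put with the remaining probability. Its transition matrix is $I-L/D$. As in every finite irreducible chain, the expected return time to a node is the reciprocal of its stationary probability. Staying put counts as a return.

\begin{lemma}[Markov chain tree theorem \citep{LR86}]\label{lem:tree}
The stationary probability of a node $r$ under the walk on $H$ is $W(\{r\})/\sum_v W(\{v\})$.
\end{lemma}

The \emph{loop erasure} of a walk is the path obtained by deleting every cycle at the moment it is closed. It is distributed like a path in a random branching.

\begin{lemma}[$\bigstar$, \citealp{Wil96}]\label{lem:wilson}
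Let $\gamma$ be a path from $u$ to $r\neq u$ with node set $V(\gamma)$. Start the walk on $H$ at $u$ and stop it at $r$. Its loop erasure equals $\gamma$ with probability $y(\gamma)\,W(V(\gamma))/W(\{r\})$.
\end{lemma}

\section{Bernoulli Factories for Flows}\label{sec:model}

Let $G=(V,E)$ be a digraph with $n$ nodes, none of them isolated, and $m\ge2$ edges. Let $\Delta$ be the largest number of edges incident to a node, and fix an order on $V$. Given $d\in\mathbb{Z}^V$, the \emph{flow polytope} is
\[
\Poly=\Big\{x\in[0,1]^E \;\Big|\; \sum_{e\in\delta^+(v)}x_e-\sum_{e\in\delta^-(v)}x_e=d_v \text{ for all } v\in V\Big\},
\]
where $\delta^+(v)$ and $\delta^-(v)$ are the edges leaving and entering $v$. We assume $\Poly\ne\emptyset$. Its vertex set is $\F=\Poly\cap\{0,1\}^E$, and we call the elements of $\F$ \emph{flows}. Let $\ell\in\{1,\dots,m\}$ be a known upper bound on the number of edges on which two flows can differ. One can always take $\ell=m$. Perfect matchings of $K_{k,k}$ are the case $n=2k$, $m=k^2$, $\Delta=k$, $\ell=2k$.

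A \emph{Bernoulli factory} for $\Poly$ is an algorithm with access to $G$, $d$, fair random bits, and independent flips of the coins of an unknown $x\in\Poly$. For every $x\in\Poly$ it must halt almost surely and output some $f\in\F$ with $\E[f]=x$.

Let $f\in\F$. A flip of coin $e$ \emph{disagrees} with $f$ if its outcome is not $f_e$, which happens with probability $y^f_e=|x_e-f_e|$. For $S\subseteq E$, we write
\[
\psi_S(f)=\prod_{e\in S}(1-y^f_e)
\]
for the probability that one flip of each coin in $S$ produces no disagreement. The \emph{residual graph} $G_f$ has one arc of weight $y_e^f$ for each edge $e$. It points in the direction of $e$ if $f_e=0$ and in the opposite direction if $f_e=1$. The net outflow of $x-f$ is zero at every node, so $G_f$ is \emph{balanced}: each node has the same weighted in-degree and out-degree. If $C$ is a cycle of $G_f$, then changing $f$ on the edges of $C$ gives another flow, denoted by $f\oplus C$.

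\medskip
\textbf{\treefac.} Suppose that $G$ is connected and $x\in(0,1)^E$. Fix a node $r$, and let $W_f$ be the total weight of the $\{r\}$-branchings of $G_f$. The factory of \citet{NPS24} guesses a flow and a branching, and restarts unless the coins confirm both. In our notation, it outputs $f$ with probability proportional to $\psi_E(f)\,W_f$.

\medskip
\textbf{\cyclewalk.} Put $D=\Delta+1$. Give each node $D$ \emph{slots}, and place its incident edges in distinct slots in a fixed way, leaving the last slot empty. One \emph{step} from the flow $f$ proceeds as follows.
\begin{enumerate}
\item Choose a \emph{root} $r\in V$ uniformly at random and put a token on it.
\item Choose a slot of the token's node uniformly at random. If it holds an edge $e$ whose arc in $G_f$ leaves this node, flip coin $e$, and move the token along the arc if the flip disagrees with $f$. In all other cases the token stays. Repeat this until the token is at $r$ after a repetition.
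\item If the token never moved, the next flow is $f$. Otherwise, the first arc of the token's walk together with the loop erasure of the rest is a cycle $C$ through $r$. The next flow is $f\oplus C$ if $r$ is the smallest node of $C$, and $f$ otherwise.
\end{enumerate}

\section{Connection to Exact Sampling}\label{sec:connection}

We will see that the marginals of the \cyclewalk converge to $x$ geometrically fast. There are two standard ways of passing from convergence to exactness.

\medskip
\textbf{Exact sampling from unknown chains.} The stationary distribution of a chain can be sampled exactly by simulating its transitions \citep{LW95,PW98}. For general chains, the running times depend on hitting or cover times. Our chain has up to exponentially many states, so these methods give no polynomial bound.

\medskip
\textbf{Rare corrections.} \citet{GLMP24} run a rapidly mixing chain and, with exponentially small probability, compute its exact error in exponential time and compensate for it. Our algorithm has the same outline. However, we can compute no probability that depends on $x$, however much time we spend. We also have no bound on the mixing time, only on the convergence of the marginals. What replaces both is a formula for the error: it is a known multiple of the error of the initial distribution. We cancel it by discarding exactly that multiple of the initial distribution from the output.

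\section{Computation of an Exact Sample}\label{sec:computation}

The factory has three ingredients: the \cyclewalk, a way to find an initial flow, and a family of rare runs of the walk whose probabilities we know in closed form. Throughout, we set
\[
\lambda=1-\frac{1}{nD},\qquad N=(m+1)\lceil\log_2(2m)\rceil,\qquad M=nD\,(nD^2N)^{\ell},\qquad t=nD\lceil\log_2M\rceil .
\]
Then $t\ge\ell$. Since $\lambda^{nD}\le 1/2$, we also have $\lambda^t\le1/M\le1/2$.

\medskip
\textbf{One step of the walk.} The cycle produced by a step depends on the unknown weights in a complicated way. The tree theorem shows that its effect on the marginals is nevertheless linear.

\begin{lemma}\label{lem:step}
Let $f\in\F$, and let $f'$ be the result of one step from $f$. Then:
\begin{enumerate}[label=(\roman*)]
\item After deleting the arcs of weight zero, every connected component $H$ of $G_f$ is strongly connected. Its branching weight $W(\{r\})$ has the same value $W_H$ for all nodes $r$ of $H$.
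\item For each cycle $C$ of such a component $H$,
\[
\prob[f'=f\oplus C]=\frac{y^f(C)\,W(V(C))}{nD\,W_H}.
\]
\item $\E[f']-x=\lambda\,(f-x)$.
\item The expected number of slots chosen, and hence of coins flipped, is at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a balanced digraph, every arc of positive weight lies on a cycle of such arcs. Hence $H$ is strongly connected. The token performs the walk on the component of the root. By balance, the transition matrix of this walk is doubly stochastic, so its stationary distribution is uniform. Lemma~\ref{lem:tree} now gives (i). The expected return time to the root is $|V(H)|\le n$, which gives (iv).

Let $C$ be a cycle of $H$, and suppose that the root is some node $r$ of $C$. Split $C$ into its arc $e$ leaving $r$ and the remaining path $\gamma$. The token produces $C$ if and only if it first moves along $e$ and the loop erasure of the rest of its walk is $\gamma$. By Lemma~\ref{lem:wilson} and (i), this has probability
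\[
\kappa(C)=\frac{y^f_e}{D}\cdot\frac{y^f(\gamma)\,W(V(C))}{W(\{r\})}=\frac{y^f(C)\,W(V(C))}{D\,W_H}.
\]
This value does not depend on which node of $C$ is the root. The flow changes to $f\oplus C$ exactly when the root is the smallest node of $C$ and the token produces $C$. This has probability $\kappa(C)/n$, which proves (ii).

For (iii), take an arc $e$ of positive weight with tail $u$. If the root is $u$, then the token produces a cycle containing $e$ if and only if the first slot moves it along $e$. Since $\kappa$ does not depend on the root, it follows that $\sum_{C\ni e}\kappa(C)=y^f_e/D$. Therefore
\[
\prob[f'_e\neq f_e]=\frac1n\sum_{C\ni e}\kappa(C)=\frac{|x_e-f_e|}{nD}.
\]
This also holds for arcs of weight zero, which the token never uses. Any change of $f_e$ has the sign of $x_e-f_e$. Thus $\E[f'_e]=f_e+(x_e-f_e)/(nD)$, which is (iii).
\end{proof}

\textbf{Finding an initial flow.} An \emph{attempt} flips each coin $N$ times and records the outcomes in a table. It \emph{succeeds} if there is a flow $f$ such that, for every $e$, the value $f_e$ occurs among the outcomes of coin $e$. In that case it returns such a flow, selected by a fixed deterministic rule. This takes one flow computation, in which every edge that showed a single value is fixed to that value. Let $a(f)$ be the probability that an attempt returns $f$, and let $q=1-\sum_f a(f)$ be the probability that it fails.

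We will need to reproduce the unknown number $a(f)$ from a rare event. For $f\in\F$ and $S\subseteq E$, the \emph{planted test} for $(f,S)$ fills a fresh table. For each $e\in S$, it chooses $i_e\in\{1,\dots,N\}$ independently and uniformly, and overwrites the $i_e$-th outcome of coin $e$ with $f_e$. The test passes if $i_e$ is the first position of the value $f_e$ for every $e\in S$, and the deterministic rule returns $f$ on the modified table. Let $h_S(f)$ be the probability that it passes.

\begin{lemma}\label{lem:attempt}
For every $x\in\Poly$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $q\le1/2$.
\item $a(f)=N^{|S|}\,\psi_S(f)\,h_S(f)$ for all $f\in\F$ and $S\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $x$ is a convex combination of at most $m+1$ flows. One of them, say $f^*$, has coefficient at least $1/(m+1)$. Each flip of coin $e$ then shows $f^*_e$ with probability at least $1/(m+1)$. The attempt can fail only if some coin never shows this value. Hence $q\le m(1-\frac1{m+1})^N\le m\,2^{-\lceil\log_2(2m)\rceil}\le 1/2$.

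For (ii), note that an attempt returning $f$ has seen $f_e$ on each coin $e\in S$. Partition this event according to the vector $i=(i_e)_{e\in S}$ of first positions of these values. The entries of the table are independent. So the part belonging to $i$ has probability $\psi_S(f)$ times the probability that the planted test passes when it chooses $i$. Summing over the $N^{|S|}$ vectors $i$ proves the claim.
\end{proof}

\textbf{Scripts.} Let $g,f\in\F$, and let $S$ be the set of edges on which they differ. The net outflow of $f-g$ is zero at every node. Hence the arcs of $G_g$ belonging to $S$ split into arc-disjoint cycles $C_1,\dots,C_c$, which we select by a fixed deterministic rule. Note that $c\le|S|\le\ell$. The \emph{script from $g$ to $f$} is the following run of $\ell$ steps.
\begin{itemize}
\item In step $i\le c$, the root is the smallest node of $C_i$. The chosen slots are those of the arcs of $C_i$, in order, and each flip moves the token.
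\item In each of the other $\ell-c$ steps, the root is the smallest node of $V$ and the chosen slot is the last one.
\end{itemize}
The cycles are arc-disjoint, so $C_i$ is still a cycle of the residual graph when its turn comes. Thus the script leads from $g$ to $f$. It prescribes $\ell$ roots and $s=|S|+\ell-c\le2\ell$ slots. It flips each coin $e\in S$ once, with outcome $f_e$, and flips no other coin. Consequently,
\begin{equation}\label{eq:script}
\prob[\text{$\ell$ steps from $g$ follow the script from $g$ to $f$}]=n^{-\ell}D^{-s}\,\psi_S(f).
\end{equation}

\textbf{Intuition for Algorithm~\ref{alg:factory}.} Suppose that we start from a distribution $\mu_0$ and reach $\mu_t$ after $t$ steps. By Lemma~\ref{lem:step}, the signed measure $\mu_t-\lambda^t\mu_0$ has mean exactly $x$ after normalization. So it suffices to discard the outcome $f$ on an event of probability $\lambda^t\mu_0(f)$. This is impossible for an arbitrary $\mu_0$, which might contain edges that the coins never show. For the flow returned by an attempt it is possible, because the unknown factor $\psi_S(f)$ in \eqref{eq:script} is the same as in Lemma~\ref{lem:attempt}(ii).

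One more unknown factor arises because attempts can fail. We deal with it by making one extra step for each failure, and by a \emph{geometric test}. This test repeats the following: with probability $1-\lambda$ it stops and passes; otherwise it makes an attempt, and if that attempt succeeds, it stops and does not pass. It makes at most two attempts in expectation and passes with probability
\begin{equation}\label{eq:geometric}
\sum_{j\ge0}(\lambda q)^j(1-\lambda)=\frac{1-\lambda}{1-\lambda q}.
\end{equation}

\begin{algorithm}[t]
\caption{Bernoulli factory for a flow polytope}\label{alg:factory}
\begin{algorithmic}[1]
\Loop
\State make attempts until one succeeds; let $f_0$ be its flow and $j$ the number of failures
\State make $t+j-\ell$ steps of the \cyclewalk from $f_0$; let $g$ be the result
\State make $\ell$ more steps from $g$ and record them; let $f$ be the result \label{line:last}
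\If{the recorded steps are not the script from $g$ to $f$} \Return $f$ \EndIf
\State let $S$ be the set of edges where $g$ and $f$ differ, and $s$ the number of slots in the script
\State run the planted test for $(f,S)$ and the geometric test
\State draw a bit that is $1$ with probability $\rho=\lambda^t\cdot nD\cdot n^{\ell}D^{s}N^{|S|}$
\If{both tests pass and the bit is $1$} discard $f$
\Else{} \Return $f$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:factory} is a Bernoulli factory for $\Poly$. For every $x\in\Poly$, it uses
\[
O\big((n^2\Delta\ell+m^2)\log m\big)
\]
coin flips and $\mathrm{poly}(m)$ time in expectation. For perfect matchings of $K_{k,k}$, the expected number of flips is $O(k^4\log k)$.
\end{theorem}

\begin{proof}
Since $s\le2\ell$ and $|S|\le\ell$, we have $\rho\le\lambda^tM\le1$, so the algorithm is well defined. We call one pass through the loop a \emph{trial}. Trials are independent and identically distributed. For a single trial, let $\mu(f)$ be the probability that line~\ref{line:last} ends at $f$. Let $b(f)$ be the probability that it ends at $f$ and $f$ is then discarded.

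We first compute $b$. Condition on everything before line~\ref{line:last}, which determines $g$, and fix $f\in\F$. This determines $S$ and $s$. The trial discards $f$ if and only if the next $\ell$ steps follow the script from $g$ to $f$, both tests pass, and the bit is $1$. All of these use fresh randomness. By \eqref{eq:script} and \eqref{eq:geometric}, the conditional probability is
\[
n^{-\ell}D^{-s}\psi_S(f)\cdot h_S(f)\cdot\frac{1-\lambda}{1-\lambda q}\cdot\rho
=\frac{\lambda^t}{1-\lambda q}\,N^{|S|}\psi_S(f)\,h_S(f)
=\frac{\lambda^t}{1-\lambda q}\,a(f).
\]
The first equality uses $nD(1-\lambda)=1$, and the second uses Lemma~\ref{lem:attempt}(ii). The result does not depend on $g$. Hence
\begin{equation}\label{eq:discard}
b(f)=\frac{\lambda^t}{1-\lambda q}\,a(f)
\qquad\text{and}\qquad
\beta:=\sum_{f\in\F}b(f)=\lambda^t\,\frac{1-q}{1-\lambda q}\le\frac12 .
\end{equation}

Next, we compute the error of $\mu$. The pair $(j,f_0)$ occurs with probability $q^ja(f_0)$ and is followed by $t+j$ steps. Applying Lemma~\ref{lem:step}(iii) to each step gives
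\[
\sum_{f\in\F}\mu(f)(f-x)
=\sum_{j\ge0}\sum_{f_0\in\F}q^ja(f_0)\,\lambda^{t+j}(f_0-x)
=\sum_{f\in\F}b(f)(f-x),
\]
where the last equality is \eqref{eq:discard}. The algorithm returns the flow of the first trial that is not discarded, so its output distribution is $(\mu-b)/(1-\beta)$. By the last display, the mean of this distribution is $x$.

It remains to bound the cost. By Lemma~\ref{lem:attempt}(i), a trial makes at most two attempts in expectation to find $f_0$, and $\E[j]\le1$. By Lemma~\ref{lem:step}(iv), its steps choose at most $n(t+1)$ slots in expectation. The two tests fill at most three tables in expectation, and a table costs $mN$ flips. By \eqref{eq:discard}, the expected number of trials is at most two. Wald's identity bounds the expected total number of flips by
\[
2\big(n(t+1)+5mN\big).
\]
Since $n\le2m$ and $D\le m+1$, we have $t=O(n\Delta\ell\log m)$. Together with $N=O(m\log m)$, this gives the stated bound.

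Each slot and each table requires polynomial work. Loop erasure can be carried out as the token moves, so only a path has to be stored. All other random choices have explicit rational probabilities of polynomial encoding length. They can therefore be made exactly from fair bits in expected polynomial time.
\end{proof}

\section{Equivalence of the \cyclewalk and the \treefac}\label{sec:equivalence}

The proof of Theorem~\ref{thm:main} never refers to the limit distribution of the \cyclewalk. The formula in Lemma~\ref{lem:step}(ii) identifies it as the distribution that the \treefac obtains by rejection.

\begin{theorem}\label{thm:equivalence}
Let $G$ be connected and $x\in\Poly\cap(0,1)^E$. Then the \cyclewalk is irreducible, aperiodic and reversible, and its stationary distribution $\pi$ satisfies $\pi(f)\propto\psi_E(f)\,W_f$.
\end{theorem}

\begin{proof}
Every script has positive probability, and a step may leave the flow unchanged. So the chain is irreducible and aperiodic. All residual weights are positive, so each $G_f$ consists of one component. Let $C$ be a cycle of $G_f$ and $f'=f\oplus C$. By Lemma~\ref{lem:step}(ii),
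\[
\psi_E(f)\,W_f\cdot\prob[f\to f']=\frac{1}{nD}\,\psi_{E\setminus C}(f)\prod_{e\in C}x_e(1-x_e)\cdot W(V(C)),
\]
where $W(V(C))$ is computed in $G_f$. A $V(C)$-branching uses no edge of $C$, since the tails of these edges lie in $V(C)$ in either orientation. The graphs $G_f$ and $G_{f'}$ coincide on all other edges. Hence the right-hand side is unchanged when $f$ and $f'$ are exchanged, which is detailed balance.
\end{proof}

\paragraph{Alternative Proof of Correctness for the \treefac.}
Averaging Lemma~\ref{lem:step}(iii) over $\pi$ gives $\E_\pi[f]-x=\lambda(\E_\pi[f]-x)$. Thus $\E_\pi[f]=x$, which recovers the identity underlying the factory of \citet{NPS24}. Algorithm~\ref{alg:factory} has the same marginals as $\pi$, but we do not claim that it has the same distribution.

\section{Tail Analysis}\label{sec:tails}

Let $T$ be the number of flips. By Markov's inequality, Algorithm~\ref{alg:factory} satisfies $\prob[T>\tau]\le \mathrm{poly}(m)/\tau$ for all $x$. One might hope for a much lighter tail, or even for a worst-case bound on $T$. The example from the introduction rules this out for every factory.

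\begin{theorem}\label{thm:tails}
Consider a Bernoulli factory for the perfect matchings of $K_{6,6}$ with $\E[T]\le K$ for all $x$, where $K\ge1$. For every integer $\tau\ge1$, there is an $x$ with $\prob[T>\tau]\ge1/(4K\tau)$. In particular, no factory for this polytope satisfies $\sup_x\E[T^{1+\eta}]<\infty$ for any $\eta>0$.
\end{theorem}

\begin{proof}
For $u\in\{2,3\}$ and $v\in\{5,6\}$, let $\sigma_{uv}$ be the permutation matrix of the cycle $1\to u\to4\to v\to1$ that fixes the other two elements. Put $\eps=1/(2K\tau)\le1/2$ and
\[
x=(1-\eps)I+\frac{\eps}{4}\sum_{u,v}\sigma_{uv},
\]
as in Figure~\ref{fig:example}. The only matchings in the support of $x$ are $I$ and the four $\sigma_{uv}$. Since $x_{11}=1-\eps$, the factory outputs some $\sigma_{uv}$ with probability exactly $\eps$.

Call a flip \emph{unusual} if its outcome differs from the corresponding entry of $I$. Given the past, each flip is unusual with probability at most $\eps$. Say that a flip \emph{involves} an index if its coin lies in the row or column of that index. No coin in the support of $x$ involves two of the indices $2,3,5,6$.

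We claim that every run of positive probability that outputs $\sigma_{uv}$ contains an unusual flip involving $u$ and one involving $v$. Suppose that no unusual flip involves $u$, and let $u'$ be the other element of $\{2,3\}$. Consider
\[
x'=(1-\eps)I+\frac{\eps}{2}(\sigma_{u'5}+\sigma_{u'6}).
\]
In row and column $u$, the matrix $x'$ agrees with $I$. Every other coin has the same possible outcomes under $x'$ as under $x$. So the same finite run has positive probability under $x'$. It outputs the edge $(1,u)$ although $x'_{1u}=0$, contradicting exactness. The argument for $v$ is symmetric, and the claim follows.

Thus, with probability at least $\eps$, the factory sees two unusual flips. The probability that it sees a first one is at most $\eps\,\E[T]\le\eps K$. Given that it does, the probability that a second one occurs within the next $\tau$ flips is at most $\eps\tau$. Therefore
\[
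\prob[T>\tau]\ge\eps-\eps^2K\tau=\frac{1}{4K\tau}.
\]
Finally, a uniform bound on $\E[T^{1+\eta}]$ would give a uniform bound $K$ on $\E[T]$. Then $\sup_x\E[T^{1+\eta}]\ge\tau^{\eta}/(4K)$ for every $\tau$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that a fractional matching or flow can be rounded with exact marginals in expected polynomial time, even if it is accessible only through samples. In particular, suppose that a black box can be asked for a random object for any one agent, and that these lotteries form a doubly stochastic matrix. Each query yields a flip of any one coin in that agent's row, so polynomially many queries implement all the lotteries jointly.

Our result does not cover every polytope in the characterization of \citet{NPS23}. A natural next case is that of totally unimodular systems, for which we do not know a substitute for the token's walk. It would also be interesting to lower the exponent for matchings, and to decide whether the \cyclewalk mixes rapidly, since our analysis controls only its marginals.

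\begin{thebibliography}{99}

\bibitem[Dughmi et~al.(2021)]{DHKN21}
S.~Dughmi, J.~Hartline, R.~Kleinberg, and R.~Niazadeh.
\newblock Bernoulli factories and black-box reductions in mechanism design.
\newblock \emph{Journal of the ACM}, 68(2), 2021.

\bibitem[Gandhi et~al.(2006)]{GKPS06}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan.
\newblock Dependent rounding and its applications to approximation algorithms.
\newblock \emph{Journal of the ACM}, 53(3), 2006.

\bibitem[G\"obel et~al.(2024)]{GLMP24}
A.~G\"obel, J.~Liu, P.~Manurangsi, and M.~Pappik.
\newblock Perfect sampling from rapid mixing.
\newblock arXiv preprint, 2024.

\bibitem[Goel et~al.(2013)]{GKK13}
A.~Goel, M.~Kapralov, and S.~Khanna.
\newblock Perfect matchings in $O(n\log n)$ time in regular bipartite graphs.
\newblock \emph{SIAM Journal on Computing}, 42(3), 2013.

\bibitem[Kalpazidou(2006)]{Kal06}
S.~L. Kalpazidou.
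\newblock \emph{Cycle Representations of Markov Processes}.
\newblock Springer, second edition, 2006.

\bibitem[Keane and O'Brien(1994)]{KO94}
M.~S. Keane and G.~L. O'Brien.
\newblock A Bernoulli factory.
\newblock \emph{ACM Transactions on Modeling and Computer Simulation}, 4(2), 1994.

\bibitem[Leighton and Rivest(1986)]{LR86}
F.~T. Leighton and R.~L. Rivest.
\newblock Estimating a probability using finite memory.
\newblock \emph{IEEE Transactions on Information Theory}, 32(6), 1986.

\bibitem[Lov\'asz and Winkler(1995)]{LW95}
L.~Lov\'asz and P.~Winkler.
\newblock Exact mixing in an unknown Markov chain.
\newblock \emph{Electronic Journal of Combinatorics}, 2, 1995.

\bibitem[Nacu and Peres(2005)]{NP05}
\c{S}.~Nacu and Y.~Peres.
\newblock Fast simulation of new coins from old.
\newblock \emph{Annals of Applied Probability}, 15(1A), 2005.

\bibitem[Niazadeh et~al.(2023)]{NPS23}
R.~Niazadeh, R.~Paes~Leme, and J.~Schneider.
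\newblock Combinatorial Bernoulli factories.
\newblock \emph{Bernoulli}, 29(2), 2023. Conference version in STOC 2021.

\bibitem[Niazadeh et~al.(2024)]{NPS24}
R.~Niazadeh, R.~Paes~Leme, and J.~Schneider.
\newblock Bernoulli factories for flow-based polytopes.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 38(1), 2024.

\bibitem[Paes~Leme and Schneider(2023)]{PS23}
R.~Paes~Leme and J.~Schneider.
\newblock Multiparameter Bernoulli factories.
\newblock \emph{Annals of Applied Probability}, 33(5), 2023.

\bibitem[Propp and Wilson(1998)]{PW98}
J.~G. Propp and D.~B. Wilson.
\newblock How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph.
\newblock \emph{Journal of Algorithms}, 27(2), 1998.

\bibitem[Qian and Qian(1982)]{QQ82}
M.-P. Qian and M.~Qian.
\newblock Circulation for recurrent Markov chains.
\newblock \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 59, 1982.

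\bibitem[Schrijver(1986)]{Sch86}
A.~Schrijver.
\newblock \emph{Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\bibitem[Tutte(1948)]{Tut48}
W.~T. Tutte.
\newblock The dissection of equilateral triangles into equilateral triangles.
\newblock \emph{Proceedings of the Cambridge Philosophical Society}, 44(4), 1948.

\bibitem[Utke and Schmidt-Kraepelin(2023)]{US23}
M.~Utke and U.~Schmidt-Kraepelin.
\newblock Anonymous and copy-robust delegations for liquid democracy.
\newblock In \emph{Advances in Neural Information Processing Systems (NeurIPS)}, 2023.

\bibitem[Wilson(1996)]{Wil96}
D.~B. Wilson.
\newblock Generating random spanning trees more quickly than the cover time.
\newblock In \emph{Proceedings of the 28th ACM Symposium on Theory of Computing (STOC)}, 1996.

\end{thebibliography}

\appendix
\part*{Appendix}

\section{Missing Proof of Section~\ref{sec:prelim}}

Lemma~\ref{lem:wilson} is known. We include the standard argument in our normalization.

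\begin{proof}[Proof of Lemma~\ref{lem:wilson}]
Let $\gamma$ have nodes $u=u_1,\dots,u_p,r$, and let $e_i$ be its arc leaving $u_i$. Put $U_1=\{r\}$ and $U_{i+1}=U_i\cup\{u_i\}$. Cut a walk at its last visit to $u_1$, then at its last visit to $u_2$, and so on. This shows that a walk stopped at $r$ has loop erasure $\gamma$ if and only if it is a concatenation
\[
\omega_1,\;e_1,\;\omega_2,\;e_2,\;\dots,\;\omega_p,\;e_p,
\]
where $\omega_i$ is a possibly empty closed walk at $u_i$ that avoids $U_i$. The representation is unique.

The total probability of the closed walks at $u_i$ avoiding $U_i$ is the $(u_i,u_i)$ entry of
\[
\sum_{j\ge0}\big(I-L^{(U_i)}/D\big)^j=D\,\big(L^{(U_i)}\big)^{-1}.
\]
The series converges because every node can reach $U_i$. By Cramer's rule and Lemma~\ref{lem:matrix}, the entry equals $D\,W(U_{i+1})/W(U_i)$. Hence the required probability is
\[
\prod_{i=1}^{p}\frac{D\,W(U_{i+1})}{W(U_i)}\cdot\frac{y_{e_i}}{D}=y(\gamma)\,\frac{W(V(\gamma))}{W(\{r\})}.\qedhere
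\]
\end{proof}

\section{Further Results of Section~\ref{sec:computation}}\label{app:further}

Theorem~\ref{thm:main} extends to bidirected graphs. An example is the polytope of fractional perfect matchings of an arbitrary graph. Here the vertices need not be integral, and a factory has to output a vertex with expectation $x$.

\begin{corollary}
Let $A$ be a matrix with entries in $\{0,\pm1\}$ and at most two nonzero entries per column. Let $d$ be an integer vector such that $\Poly=\{x\in[0,1]^E\mid Ax=d\}$ is nonempty. Then $\Poly$ has a Bernoulli factory whose expected running time is polynomial in the size of $A$, uniformly over $x\in\Poly$.
\end{corollary}

\begin{proof}
We construct a flow polytope that covers $\Poly$ twice. For each row $i$, create nodes $i^+$ and $i^-$ with prescribed net outflows $d_i$ and $-d_i$. Add a node $0$ with prescribed net outflow zero. Each nonzero column $e$ gives two edges $e'$ and $e''$:
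\begin{itemize}
\item If its nonzero entries are $A_{ie}=\sigma$ and $A_{je}=\tau$, let $e'=(i^{\sigma},j^{-\tau})$ and $e''=(j^{\tau},i^{-\sigma})$.
\item If its only nonzero entry is $A_{ie}=\sigma$, let $e'=(i^{\sigma},0)$ and $e''=(0,i^{-\sigma})$.
\end{itemize}
Delete isolated nodes. Giving both $e'$ and $e''$ the value $x_e$ produces net outflow $\pm(Ax)_i$ at $i^{\pm}$ and zero at node $0$. So we obtain a point of the flow polytope, and we can flip its coins.

Let $f$ be the output of Algorithm~\ref{alg:factory} for this point. Put $z_e=(f_{e'}+f_{e''})/2$ for each nonzero column. For each zero column, let $z_e$ be one flip of coin $e$. Then $\E[z]=x$. Moreover, $2(Az)_i$ is the net outflow of $f$ at $i^+$ minus that at $i^-$, which is $2d_i$. Hence $z\in\Poly$.

The point $z$ is rational and explicitly known. It can be written in polynomial time as a convex combination of vertices of $\Poly$ \citep{Sch86}. Output one of these vertices, with probability equal to its coefficient.
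\end{proof}

\end{document}
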